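\documentclass[11pt]{article}
\usepackage{stmaryrd}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{subsection}

\newcommand{\Zp}{\mathbb{Z}_p}
\newcommand{\Qp}{\mathbb{Q}_p}
\newcommand{\Op}{\mathcal{O}}
\newcommand{\La}{\Lambda}
\newcommand{\Om}{\Omega}
\newcommand{\Fi}{F_{\infty}}
\newcommand{\lra}{\longrightarrow}
\newcommand{\ps}[1]{\llbracket #1\rrbracket}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Coind}{Coind}
\DeclareMathOperator{\cd}{cd}

\begin{document}

\title{Norm-compatible classes and the $\pi$-primary submodules of dual Selmer groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

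\begin{abstract}\footnotesize
\noindent Lim proved that, over an admissible $p$-adic Lie extension, the dual Selmer groups of a Galois representation and of its Tate dual have the same rank, and that their $\pi$-primary submodules have the same elementary representation. We give a short proof which needs neither an asymptotic formula nor a control theorem. The Poitou--Tate sequence and an elementary bound for norm-compatible systems give one inequality between $\mu$-invariants, and exchanging the two representations gives the other. Lim's companion theorem on congruent representations follows from the preliminary lemmas alone.
\end{abstract}

\section{Introduction}

Fix a prime $p$ and a finite extension of $\Qp$, with ring of integers $\Op$, uniformizer $\pi$ and residue field $k$. Let $\Fi$ be an admissible $p$-adic Lie extension of a number field $F$, whose Galois group $G$ is pro-$p$ and torsion-free. A Galois module $A$ with local conditions of Greenberg's type has a dual Selmer group $X(A/\Fi)$, which is finitely generated over $\La=\Op\ps{G}$. By theorems of Howson \cite{Ho2} and Venjakob \cite{V}, its $\pi$-primary submodule is pseudo-isomorphic to a unique sum $\bigoplus_i\La/\pi^{\alpha_i}$, called its elementary representation. Lim \cite{Lim} compared these sums in two situations, and our purpose is to simplify the proofs.

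The first situation is that of $A$ and its Tate dual $A^*$. Greenberg \cite{Gr} began the comparison over the cyclotomic $\Zp$-extension, as an algebraic counterpart of the functional equation of a $p$-adic $L$-function. Lim's theorem \cite[Theorem 4.1.1]{Lim} says that the ranks and the elementary representations agree for every $G$ as above, with no torsion hypothesis. Functional equations have since been obtained under further hypotheses by Jha and Ochiai \cite{JO}, by way of control theorems. For commutative $G$ they have been obtained by Hao and Lim \cite{HL}, who start from Greenberg's method.

In the second situation, two Galois modules are congruent modulo a sufficiently high power of $\pi$. Here \cite[Theorem 4.2.1]{Lim} extends results on $\mu$-invariants due to Greenberg and Vatsal \cite{GV} and to Barman and Saikia \cite{BS}. We prove both of Lim's theorems in full (Theorems \ref{tate} and \ref{cong}). We also allow the archimedean and $p$-adic dimensions of the datum to differ by an integer $\delta(A)$, which in \cite{Lim} is assumed to be zero.

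Let us explain the idea. As in \cite{Lim}, everything is read off from the numbers
\[ \mu_n(A)=\mu\big(X(A/\Fi)/\pi^n\big). \]
Lim recovers $\mu_n(A)$ from the growth of Selmer groups in the finite layers of $\Fi/F$. This takes an asymptotic formula for coinvariants, which rests on Harris's theorem \cite{Har} and on estimates for higher homology. It also takes a control theorem with estimates for its unbounded local errors, and Greenberg's ratio formula in each layer.

We work over $\Fi$ instead. Put $M=A[\pi^n]$, and let $\widehat S(M^*)$ be the inverse limit, under corestriction, of the Selmer groups of the dual module $M^*$. The proof consists of the line
\[ \mu_n(A)-n\delta(A)\;=\;\mu\big(\widehat S(M^*)\big)\;\leq\;\mu_n(A^*). \]
The equality is the Poitou--Tate sequence combined with Tate's Euler characteristic formulas. The inequality comes from the fact that $k\ps{G}$ has no zero divisors. Since $\delta(A^*)=-\delta(A)$, the same line for $A^*$ is the opposite inequality. This symmetry is what makes a control theorem unnecessary: we never have to descend a class from $\Fi$ to a finite layer.

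The individual tools have a history. The reduction to the numbers $\mu_n(A)$ is due to Greenberg and Lim, and we reprove it in Lemma \ref{structure}. The computation of ranks by Euler characteristics follows Greenberg \cite{Gr} and Howson \cite{Ho1}; see also \cite{OV}. The idea of mapping a compact Selmer group into $\Hom_\La(X,\La)$ is Perrin-Riou's \cite{PR}. Hachimori and Venjakob \cite{HV} used it for noncommutative $G$ to show that the localization map is onto when $X$ is torsion, and a related statement modulo $p$ is in \cite{LS}. Lemma \ref{kummer} is a version of the comparison used in \cite{GV}. Our contribution is to observe that Perrin-Riou's map, taken with coefficients in $A[\pi^n]$ and without any torsion hypothesis, gives an inequality which by symmetry is the whole theorem. From Galois cohomology we use only the classical theorems for finite modules. In particular, we do not use the duality theory of Selmer complexes \cite{Nek}.

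Section \ref{alg} contains four lemmas on $\La$-modules. Section \ref{arith} defines the Selmer groups and passes to finite coefficients. The two theorems are stated and proved in Section \ref{main}.

\section{Algebraic Preliminaries}\label{alg}

In this section $G\neq1$ is a torsion-free pro-$p$ $p$-adic Lie group. Put $\La=\Op\ps{G}$ and $\Om=k\ps{G}$. We write $\ell$ for length over $\Op$ and $(-)^\vee$ for the Pontryagin dual. All module homomorphisms are $\Op$-linear. We use the following standard facts.

\begin{enumerate}
\item[(A1)] The rings $\La$ and $\Om$ are Noetherian and local, have finite global dimension, and have no zero divisors (\cite[Theorems 3.26 and 3.30]{V}, \cite{Neu}, \cite[Theorem C]{AB}). Thus finitely generated modules over either ring have finite free resolutions, and they have an additive rank, defined using the skew field of fractions.
\item[(A2)] One has $\cd_pG<\infty$ \cite{Ser}, and there is an integer $s$ such that every open subgroup of $G$ is topologically generated by $s$ elements \cite[Chapters 3 and 8]{DS}.
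\item[(A3)] (Nakayama's lemma.) A discrete $\La$-module $D$ is cofinitely generated, meaning that $D^\vee$ is finitely generated, as soon as $D[\pi]^G$ is finite \cite[(5.2.18)]{NSW}.
\end{enumerate}

\subsection{$\mu$-invariant}

For a finitely generated $\La$-module $Y$ killed by a power of $\pi$, put
\[ \mu(Y)=\sum_{i\geq0}\rank_\Om\big(\pi^iY/\pi^{i+1}Y\big). \]
For the discrete module $D=Y^\vee$, we set $\mu(D)=\mu(Y)$. Part (a) below is \cite[Corollary 1.7]{Ho1}.

\begin{lem}\label{mu}
$(a)$ For $D$ as above, the groups $H^i(G,D)$ are finite and
\[ \mu(D)=\sum_i(-1)^i\ell\big(H^i(G,D)\big). \]
In particular, $\mu$ is additive on exact sequences of such modules, or of their duals.

$(b)$ If $G'\neq1$ is a closed subgroup of $G$ and $N$ is a finite $\Op\ps{G'}$-module, then $\Coind_{G'}^GN$ is cofinitely generated and has $\mu=0$. In particular, finite $\La$-modules have $\mu=0$.
\end{lem}

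\begin{proof}
(a) The alternating sum is additive, so the filtration $\pi^iY$ reduces us to the case $\pi Y=0$. Take a finite resolution of $Y$ by modules $\Om^{b_i}$. The groups $H_i(G,Y)=H^i(G,D)^\vee$ are the homology of a complex with terms $k^{b_i}$. Hence both sides equal $\sum(-1)^ib_i$.

(b) Every composition factor of $N$ is the trivial module $k$. The dual of $\Coind_{G'}^Gk$ is a quotient of $\Om/\Om(g-1)$, where $1\neq g\in G'$, and so has rank zero over $\Om$.
\end{proof}

\begin{lem}\label{euler}
Let $\mathcal G$ be a profinite group with $\cd_p\mathcal G<\infty$, and let $\mathcal G\to G$ be a continuous homomorphism with kernel $\mathcal H$ and image $G'$. Let $N$ be a finite $\Op\ps{\mathcal G}$-module with all $H^j(\mathcal G,N)$ finite. Then the modules $D^j=\Coind_{G'}^GH^j(\mathcal H,N)$ are cofinitely generated, and
\[ \sum_j(-1)^j\mu(D^j)=\sum_j(-1)^j\ell\big(H^j(\mathcal G,N)\big). \]
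\end{lem}

\begin{proof}
By Shapiro's lemma, the Hochschild--Serre spectral sequence reads
\[ E_2^{ij}=H^i(G,D^j)\Longrightarrow H^{i+j}(\mathcal G,N). \]
It has finitely many nonzero terms. If $D^0,\dots,D^{j-1}$ are cofinitely generated, the terms in the rows below the $j$th are finite. As $E_\infty^{0j}$ is finite, so is $E_2^{0j}=(D^j)^G$, and $D^j$ is cofinitely generated by (A3). By induction this holds for all $j$. Now take the alternating sum of lengths and apply Lemma \ref{mu}(a).
\end{proof}

\subsection{$\pi$-primary modules}

Let $X$ be a finitely generated $\La$-module and $X(\pi)=\bigcup_nX[\pi^n]$. By \cite[Proposition 1.11]{Ho2} or \cite[Theorem 3.40]{V}, there is a homomorphism
\[ X(\pi)\lra E=\bigoplus_{i=1}^t\La/\pi^{\alpha_i}\qquad(\alpha_i\geq1) \]
whose kernel and cokernel are pseudo-null, or equivalently have $\mu=0$ \cite[Remark 3.33]{V}. The module $E$ is the \emph{elementary representation} of $X(\pi)$. Put $\theta(X)=\max_i\alpha_i$, with $\theta(X)=0$ if $t=0$. The next lemma is a form of \cite[Lemma 2.4.1]{Lim}.

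\begin{lem}\label{structure}
For every $n\geq1$,
\[ \mu(X/\pi^n)-\mu(X/\pi^{n-1})=\rank_\La X+\#\{i:\alpha_i\geq n\}. \]
\end{lem}

\begin{proof}
By the snake lemma, $\mu(X/\pi^n)-\mu(X[\pi^n])$ is additive in $X$. Its value on $\La$ is $n$, so a finite free resolution shows that it equals $n\rank_\La X$. The snake lemma also shows that $X[\pi^n]\to E[\pi^n]$ has kernel and cokernel with $\mu=0$. Hence
\[ \mu(X/\pi^n)=n\rank_\La X+\sum_i\min\{n,\alpha_i\}\qquad(n\geq0), \]
and it remains to take differences.
\end{proof}

\subsection{Norm-compatible systems}

For a discrete $\La$-module $D$, define the $\La$-module
\[ \widehat D=\varprojlim_U D^U. \]
Here $U$ runs over the open normal subgroups of $G$, and the transition map $D^V\to D^U$ for $V\subseteq U$ is the norm $\sum_{g\in U/V}g$.

\begin{lem}\label{norm}
If $D$ is cofinitely generated and killed by a power of $\pi$, then $\widehat D$ is finitely generated and $\mu(\widehat D)\leq\mu(D)$.
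\end{lem}

\begin{proof}
The functor $D\mapsto\widehat D$ is left exact. By induction using $0\to D[\pi]\to D\to\pi D\to0$, we may therefore assume that $\pi D=0$. Identify $D^\vee$ with $Y=\Hom_k(D,k)$, on which $G$ acts by $(gy)(z)=y(g^{-1}z)$. For $x=(x_U)\in\widehat D$ and $y\in Y$, the elements
\[ \sum_{g\in G/U}y(g^{-1}x_U)\,g\ \in\ k[G/U] \]
are compatible as $U$ varies, because $x$ is norm-compatible. They define an element $\langle x,y\rangle$ of $\Om$. Let $\iota$ be the anti-involution of $\Om$ given by $g\mapsto g^{-1}$. A change of variable in each $k[G/U]$ gives
\[ \langle\lambda x,y\rangle=\lambda\langle x,y\rangle,\qquad \langle x,\lambda y\rangle=\langle x,y\rangle\,\iota(\lambda)\qquad(\lambda\in\Om). \]

Choose a maximal $\Om$-linearly independent family $y_1,\dots,y_r$ in $Y$, so that $r=\mu(D)$. It suffices to show that the $\Om$-linear map
\[ \widehat D\lra\Om^r,\qquad x\longmapsto\big(\langle x,y_1\rangle,\dots,\langle x,y_r\rangle\big) \]
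is injective. Let $x$ be in its kernel. For each $y\in Y$ there is $\lambda\neq0$ with $\lambda y\in\sum_i\Om y_i$. Then $\langle x,y\rangle\iota(\lambda)=0$, and so $\langle x,y\rangle=0$, since $\Om$ has no zero divisors. Thus $y(x_U)=0$ for all $y$ and $U$, which means that $x=0$.
\end{proof}

\section{Arithmetic Preliminaries}\label{arith}

Our setting is that of \cite[Section 3]{Lim}. Let $F$ be a number field, totally imaginary if $p=2$, with $r_2$ complex primes. A \emph{datum} $(A,\{A_v\}_{v|p})$ consists of the following.

\begin{enumerate}
\item[(a)] A cofree $\Op$-module $A$ of finite corank $d$, with a continuous $\Op$-linear action of $\Gal(\bar F/F)$ ramified at only finitely many primes.
\item[(b)] For each $v|p$, a cofree submodule $A_v\subseteq A$ of corank $d_v$, stable under $\Gal(\bar F_v/F_v)$.
\end{enumerate}

If $v$ is real, then $p$ is odd, so $H^0(F_v,A)$ is a direct summand of $A$. Call its corank $d_v^+$, and put
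\[ \delta(A)=dr_2+\sum_{v\ \mathrm{real}}(d-d_v^+)-\sum_{v|p}(d-d_v)[F_v:\Qp]. \]
The data considered in \cite{Lim} are those with $\delta(A)=0$.

Write $T_\pi$ for the $\pi$-adic Tate module. The \emph{Tate dual} datum is given by
\[ A^*=\Hom_{\mathrm{cts}}(T_\pi A,\mu_{p^\infty}),\qquad A_v^*=\Hom_{\mathrm{cts}}(T_\pi(A/A_v),\mu_{p^\infty}). \]
Dualizing twice returns the original datum. Passing to $A^*$ replaces $d_v$ by $d-d_v$ and $d_v^+$ by $d-d_v^+$. Since the local degrees above $\infty$ and above $p$ both add up to $[F:\mathbb Q]$, we get $\delta(A^*)=-\delta(A)$.

\subsection{Selmer groups}

Let $\Fi/F$ be an \emph{admissible} $p$-adic Lie extension: it is Galois with $p$-adic Lie Galois group $G$, it contains the cyclotomic $\Zp$-extension, and only finitely many primes ramify in it. We assume that $G$ is pro-$p$ and torsion-free. Fix a finite set $S$ of primes of $F$ containing the primes above $p$ and $\infty$ and those ramified in $A$ or in $\Fi$. Let $S_f$ be the set of finite primes in $S$. Write $F_S$ for the maximal extension of $F$ unramified outside $S$, and $G_S(\mathcal L)=\Gal(F_S/\mathcal L)$. The letter $L$ will run over the finite Galois extensions of $F$ in $\Fi$. By our convention for $p=2$, the Tate cohomology at archimedean primes vanishes for all our modules, and we omit it.

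For $v\in S_f$, choose a prime $w$ of $\Fi$ above $v$, with decomposition group $G_v\subseteq G$. For a discrete $\Op\ps{\Gal(\bar F_v/F_v)}$-module $N$, put
\[ J_v^j(N)=\varinjlim_L\bigoplus_{u|v}H^j(L_u,N)=\Coind_{G_v}^GH^j(F_{\infty,w},N). \]
No finite prime splits completely in the cyclotomic $\Zp$-extension. Hence $p^\infty$ divides $[F_{\infty,w}:F_v]$, and $\cd_pF_{\infty,w}\leq1$ by \cite[(7.1.8)]{NSW}. Therefore
\begin{equation}\label{local}
G_v\neq1\quad\text{and}\quad J_v^2(N)=0\qquad(v\in S_f).
\end{equation}

The strict Selmer group $S(A/L)$ consists of the classes in $H^1(G_S(L),A)$ which vanish in $H^1(L_u,A/A_v)$ for $u|v|p$ and are unramified at the other finite primes. Put
\[ S(A/\Fi)=\varinjlim_LS(A/L),\qquad X(A/\Fi)=S(A/\Fi)^\vee. \]
For $v\nmid p$, the field $F_{\infty,w}$ contains the unramified $\Zp$-extension of $F_v$, so an unramified class over it is trivial. Setting $A_v=0$ for such $v$, we obtain
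\begin{equation}\label{sel}
S(A/\Fi)=\ker\Big(H^1(G_S(\Fi),A)\lra\bigoplus_{v\in S_f}J_v^1(A/A_v)\Big).
\end{equation}

Now let $M$ be a finite $\Op\ps{G_S(F)}$-module, equipped with a $\Gal(\bar F_v/F_v)$-stable submodule $M_v$ for each $v\in S_f$. Define the finite group
\[ S(M/L)=\ker\Big(H^1(G_S(L),M)\lra\bigoplus_{v\in S_f}\bigoplus_{u|v}H^1(L_u,M/M_v)\Big). \]
Its limits under restriction and corestriction are the $\La$-modules
\[ S(M/\Fi)=\varinjlim_LS(M/L),\qquad\widehat S(M)=\varprojlim_LS(M/L). \]
We put $M^*=\Hom(M,\mu_{p^\infty})$ and let $M_v^*\subseteq M^*$ be the annihilator of $M_v$.

\subsection{Finite coefficients}\label{finite}

Fix $n\geq1$. In this subsection $M=A[\pi^n]$ and $M_v=A_v[\pi^n]$ for $v|p$. For the remaining $v\in S_f$, the submodules $M_v$ are \emph{arbitrary}. Note that $(M^*,\{M_v^*\})$ then arises in the same way from the datum $A^*$. We abbreviate $H^j(G_S(\Fi),M)$ to $H^j_\infty(M)$.

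\begin{lem}\label{count}
The modules $H^j_\infty(M)$ and $J_v^1(M/M_v)$ are cofinitely generated. One has $\mu(J_v^1(M/M_v))=0$ for $v\nmid p$, and
\[ \mu\big(H^1_\infty(M)\big)-\mu\big(H^2_\infty(M)\big)-\sum_{v\in S_f}\mu\big(J^1_v(M/M_v)\big)=n\delta(A). \]
\end{lem}

\begin{proof}
The groups $G_S(F)$ and $\Gal(\bar F_v/F_v)$ have $\cd_p\leq2$, and their cohomology with finite $p$-primary coefficients is finite \cite[(7.1.8), (8.3.18), (8.3.20)]{NSW}. So Lemma \ref{euler} applies to them. The terms of degree $0$ have $\mu=0$ by Lemma \ref{mu}(b), and the local terms of degree $2$ vanish by (\ref{local}). Tate's global and local Euler characteristic formulas \cite[(8.7.4), (7.3.1)]{NSW} therefore become
\begin{align*}
\mu\big(H^1_\infty(M)\big)-\mu\big(H^2_\infty(M)\big)&=\sum_{v|\infty}\Big([F_v:\mathbb R]\,\ell(M)-\ell\big(H^0(F_v,M)\big)\Big),\\
\mu\big(J_v^1(M/M_v)\big)&=\begin{cases}[F_v:\Qp]\,\ell(M/M_v)&\text{if }v|p,\\0&\text{if }v\nmid p.\end{cases}
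\end{align*}
In the first line, a complex prime contributes $nd$ and a real prime $n(d-d_v^+)$. In the second, $\ell(M/M_v)=n(d-d_v)$ for $v|p$.
\end{proof}

\begin{lem}\label{kummer}
The $\La$-module $X(A/\Fi)$ is finitely generated, and
\[ \mu_n(A):=\mu\big(X(A/\Fi)/\pi^n\big)=\mu\big(S(M/\Fi)\big). \]
\end{lem}

\begin{proof}
For $v\nmid p$ we have $\mu(J_v^1(M/M_v))=0$, so dropping the condition at $v$ does not change $\mu(S(M/\Fi))$, whatever $M_v$ is. We may thus take $M_v=0$ for these $v$. Since $A_v$ is divisible, we then have $M/M_v=(A/A_v)[\pi^n]$ for all $v\in S_f$. Consider the natural maps
\[ a:H^1_\infty(M)\to H^1(G_S(\Fi),A)[\pi^n],\qquad b_v:J_v^1(M/M_v)\to J_v^1(A/A_v). \]
By the cohomology sequences of multiplication by $\pi^n$, the map $a$ is onto with finite kernel $H^0(G_S(\Fi),A)/\pi^n$, and $\ker b_v$ is coinduced from the finite $G_v$-module $H^0(F_{\infty,w},A/A_v)/\pi^n$. All these kernels have $\mu=0$ by Lemma \ref{mu}(b).

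Let $W=a^{-1}\big(S(A/\Fi)[\pi^n]\big)$, which is cofinitely generated by Lemma \ref{count}. By (\ref{sel}), it contains $S(M/\Fi)$, and the quotient embeds in $\bigoplus_v\ker b_v$. Hence
\[ \mu\big(S(M/\Fi)\big)=\mu(W)=\mu\big(S(A/\Fi)[\pi^n]\big). \]
The dual of $S(A/\Fi)[\pi^n]$ is $X(A/\Fi)/\pi^n$, which proves the formula. Finite generation follows from the case $n=1$ and (A3).
\end{proof}

\section{$\pi$-primary submodules of dual Selmer groups}\label{main}

\subsection{Tate dual}

The case $\delta(A)=0$ of the following theorem is \cite[Theorem 4.1.1]{Lim}.

\begin{thm}\label{tate}
Let $(A,\{A_v\}_{v|p})$ be a datum over $F$, and let $\Fi/F$ be an admissible $p$-adic Lie extension with torsion-free pro-$p$ Galois group. Then
\[ \rank_\La X(A/\Fi)=\rank_\La X(A^*/\Fi)+\delta(A), \]
and the elementary representations of $X(A/\Fi)(\pi)$ and $X(A^*/\Fi)(\pi)$ coincide.
\end{thm}

We shall deduce this from a one-sided statement.

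\begin{prop}\label{ineq}
For every datum and every $n\geq1$, one has $\mu_n(A)\leq\mu_n(A^*)+n\delta(A)$.
\end{prop}

\begin{proof}
Take $(M,\{M_v\})$ as in Subsection \ref{finite}. We first show that
\begin{equation}\label{first}
\mu_n(A)=\mu\big(\widehat S(M^*)\big)+n\delta(A).
\end{equation}
Let $u$ run over the primes of $L$ above $S_f$, and let $v$ be the prime below $u$. The Poitou--Tate theorem \cite[(8.6.10)]{NSW} gives the exact sequence
\begin{multline*}
H^1(G_S(L),M)\lra\bigoplus_uH^1(L_u,M)\lra H^1(G_S(L),M^*)^\vee\\
\lra H^2(G_S(L),M)\lra\bigoplus_uH^2(L_u,M).
\end{multline*}
Local duality \cite[(7.2.6)]{NSW} identifies $H^1(L_u,M^*/M_v^*)^\vee$ with $H^1(L_u,M_v)$. So the definition of $S(M^*/L)$ dualizes to the exact sequence
\[ \bigoplus_uH^1(L_u,M_v)\lra H^1(G_S(L),M^*)^\vee\lra S(M^*/L)^\vee\lra0. \]
Divide the second and third terms of the Poitou--Tate sequence by the images of $\bigoplus_uH^1(L_u,M_v)$. The sequence stays exact, and its third term becomes $S(M^*/L)^\vee$.

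These sequences are $\La$-linear and form a direct system in $L$. The transition maps are the duals of corestriction on the third term, and restriction on the others. (By Shapiro's lemma, this is naturality in the coefficient module.) Pass to the limit, and recall from (\ref{local}) that $J_v^2(M_v)=J_v^2(M)=0$. We obtain the exact sequence
\[ 0\to S(M/\Fi)\to H^1_\infty(M)\to\bigoplus_{v\in S_f}J_v^1(M/M_v)\to\widehat S(M^*)^\vee\to H^2_\infty(M)\to0. \]
All its terms are cofinitely generated by Lemma \ref{count}. Taking the alternating sum of their $\mu$-invariants and using Lemmas \ref{count} and \ref{kummer}, we get (\ref{first}).

It remains to show that $\mu(\widehat S(M^*))\leq\mu_n(A^*)$. Put $D=S(M^*/\Fi)$ and $U=\Gal(\Fi/L)$. The kernel of the restriction map $S(M^*/L)\to D^U$ lies in $H^1\big(U,(M^*)^{G_S(\Fi)}\big)$. A cocycle is determined by its values on topological generators, so by (A2) this kernel has at most $|M^*|^s$ elements, for every $L$. Corestriction followed by restriction is the norm, so these maps have a limit
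\[ \widehat S(M^*)\lra\widehat D. \]
Its kernel is an inverse limit of groups of bounded order, and hence is finite. By Lemma \ref{norm}, and Lemma \ref{kummer} for $A^*$,
\[ \mu\big(\widehat S(M^*)\big)\leq\mu(\widehat D)\leq\mu(D)=\mu_n(A^*).\qedhere \]
\end{proof}

\begin{proof}[Proof of Theorem \ref{tate}]
Apply Proposition \ref{ineq} to $A$ and to $A^*$. Since $\delta(A^*)=-\delta(A)$, we find that $\mu_n(A)=\mu_n(A^*)+n\delta(A)$ for all $n$. Let $\alpha_i$ and $\alpha_j^*$ be the exponents in the two elementary representations. Lemma \ref{structure} gives, for all $n\geq1$,
\[ \rank_\La X(A/\Fi)+\#\{i:\alpha_i\geq n\}=\rank_\La X(A^*/\Fi)+\#\{j:\alpha^*_j\geq n\}+\delta(A). \]
For large $n$ this is the assertion on ranks. Subtracting it, we get $\#\{i:\alpha_i\geq n\}=\#\{j:\alpha_j^*\geq n\}$ for all $n\geq1$. So the exponents agree, with multiplicities.
\end{proof}

\subsection{Congruent Galois representations}

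Let $(B,\{B_v\}_{v|p})$ be a second datum over $F$, and take $S$ to contain its ramified primes as well. Following \cite{Lim}, consider the condition

\medskip\noindent
$\mathbf{(Cong_n)}$: some isomorphism $A[\pi^n]\cong B[\pi^n]$ of $\Op\ps{G_S(F)}$-modules carries $A_v[\pi^n]$ onto $B_v[\pi^n]$ for all $v|p$.

\medskip\noindent
When $\delta(A)=\delta(B)=0$, the next result is \cite[Theorem 4.2.1]{Lim}.

\begin{thm}\label{cong}
Let $\Fi/F$ be as in Theorem \ref{tate}. Assume that $X(A/\Fi)$ is $\La$-torsion and that $\mathbf{(Cong_{\theta+1})}$ holds, where $\theta=\theta(X(A/\Fi))$. Then $X(B/\Fi)$ is $\La$-torsion, and the elementary representations of $X(A/\Fi)(\pi)$ and $X(B/\Fi)(\pi)$ coincide.
\end{thm}

\begin{proof}
By Lemma \ref{kummer}, the number $\mu_n(A)$ depends only on $A[\pi^n]$ and its submodules $A_v[\pi^n]$. Hence $\mu_n(A)=\mu_n(B)$ for $n\leq\theta+1$. Let $\alpha_i$ and $\beta_j$ be the exponents for $A$ and $B$. Lemma \ref{structure} gives
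\[ \#\{i:\alpha_i\geq n\}=\rank_\La X(B/\Fi)+\#\{j:\beta_j\geq n\}\qquad(1\leq n\leq\theta+1). \]
For $n=\theta+1$ the left side is zero. So $X(B/\Fi)$ has rank zero and every $\beta_j$ is at most $\theta$. The equalities for $n\leq\theta$ then show that the exponents agree.
\end{proof}

\begin{remark}
Two variants noted in \cite{Lim} are covered by the same argument. The unramified classes in $H^1(F_{\infty,w},A/A_v)$ form the first cohomology of a procyclic group with coefficients in a submodule of $A/A_v$. This group is a subquotient of $A/A_v$, so its $\pi^n$-torsion is finite. By Lemma \ref{mu}(b), the numbers $\mu_n(A)$ do not change if, at some of the primes in (\ref{sel}), the local class is required to be unramified instead of trivial. Doing this at the primes above $p$ gives both theorems for the Greenberg Selmer group. Doing it away from $p$ shows that $\Fi$ need not contain the cyclotomic $\Zp$-extension. It is enough that $G_v$ be infinite for every $v\in S_f$, since (\ref{local}) then still holds.
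\end{remark}

\end{document}
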